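# Sharp bounds on baryon number cumulants as a probe of chiral criticality at LHC and RHIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative sixth order cumulant of the net baryon number was proposed as a signal of freeze-out near the chiral crossover, but non-critical effects also produce this sign. We derive a parameter-free criterion that the standard effects cannot imitate. Consider any source built from Fermi statistics, excluded volume, vector repulsion, global or local baryon number conservation, pair annihilation, diffusion, decays and binomial acceptance. At every volume and baryon chemical potential its cumulants obey

$$\frac{10}{3}\left(\frac{C_4}{C_2}-\frac14\right)^2-\frac78\;\le\;\frac{C_6}{C_2}\;\le\;1 .$$

The bounds are optimal, and we determine the allowed region at all orders. Under $O(4)$ scaling, QCD violates the lower bound at the crossover for sufficiently small quark masses, also in a subvolume of a system with conserved baryon number. Every Lee-Yang singularity off the negative fugacity axis causes a violation at some finite order. Whether the sixth order suffices at physical quark masses remains open.

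## 1 Introduction

Higher cumulants of the net baryon number are sensitive to the singular part of the QCD free energy. Friman, Karsch, Redlich and Skokov [1] used $O(4)$ scaling and a chiral model to argue that the sixth order cumulant is negative near the crossover for $\mu_B/T\lesssim0.5$. In the hadron resonance gas (HRG) it is positive. Lattice QCD [2,3] and functional calculations [4] have since found a negative sixth order cumulant in the transition region. The corresponding net proton cumulant has been measured by STAR [5] and, in proton-proton collisions, by ALICE [6].

The ideal HRG, however, is too narrow a reference. Global baryon number conservation [7,8] and repulsive interactions [9] lower the higher cumulants. Ciacco et al. [10] recently showed that local conservation alone can make the sixth order cumulant negative at the LHC. Data are therefore compared with baselines computed model by model. A discrepancy may then mean only that a conservation length, an eigenvolume or an acceptance was chosen incorrectly.

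In this paper we determine all the cumulant ratios that these mechanisms can produce, in any combination and for any parameters. The method comes from the study of zeros of generating functions. For non-interacting electrons these zeros are real and negative [11]. This has led to sign rules for factorial cumulants [12] and to the bound $-1/2\le C_4/C_2\le1$ [13]. Lee-Yang zeros have also been extracted from net proton distributions [14].

Here we prove that the zeros remain real for interacting and constrained systems of baryons and antibaryons. For this we use the theory of stable polynomials [15], which was applied to birth-death processes in [16]. To our knowledge, this result for the heavy ion baselines, the optimal sixth and eighth order bounds, and their use as a test of chiral criticality are new.

Section 2 derives the bounds, and Section 3 confronts them with $O(4)$ scaling. Section 4 treats subvolumes, volume fluctuations and further conserved charges. We conclude in Section 5. Two longer proofs are given in the Appendix.

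## 2 Charge fluctuations without criticality

### 2.1 Generating functions and net baryon number fluctuations

For a fluctuating number $N$ we define

$$K(\theta)=\ln\langle e^{\theta N}\rangle,\qquad C_n=K^{(n)}(0),\qquad R_{n,2}=C_n/C_2 ,$$

and assume $C_2>0$. In the grand canonical ensemble $R_{n,2}=\chi_n^B/\chi_2^B$, where $\chi_n^B=\partial^n(p/T^4)/\partial\hat\mu^n$ and $\hat\mu=\mu_B/T$.

By a *source* we mean a joint distribution of baryon and antibaryon numbers in finitely many bins of species, position and momentum. We start from the following elementary sources:

- **(a)** a Fermi level, a fixed number or a Poisson number of baryons or of antibaryons;
- **(b)** an excluded volume gas of baryons or of antibaryons, with $P(n)\propto\phi^n(V-bn)^n/n!$ for $bn<V$;
- **(c)** a Poisson number of pairs, each placing a baryon in one given bin and an antibaryon in another.

A *reference source* is obtained from these by finitely many of the following steps, in any order.

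1. Combine independent sources.
2. Condition a source on the value of its total net baryon number $B$.
3. Reweight a source by $e^{-g(B-B_0)^2}$ with $g\ge0$. This describes vector repulsion.
4. Let each baryon independently move to another baryon bin or be lost, with probabilities that depend on its bin, and likewise each antibaryon. This covers diffusion, flow, decays, isospin randomization, acceptance and efficiency.
5. In a source with one baryon bin, one antibaryon bin and fixed $B$, create pairs at a constant rate and annihilate them at a rate proportional to $N_BN_{\bar B}$, as in [17].

The observable $N$ is the number of baryons minus the number of antibaryons in any selection of bins. It may be the net baryon, net proton or proton number.

Applying step 2 before step 1 gives local conservation, and applying it afterwards gives global conservation. The canonical baselines of [7,8] and the excluded volume version of [9] are reference sources. The Gaussian baseline of [10] is a limit of such sources, namely of independent neutral cells followed by diffusion. All inequalities below are preserved under limits.

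**Theorem 1.** *For every reference source there is a probability measure $\sigma$ on $[-1,1]$ such that*

$$K'(\theta)=C_1+C_2\int\frac{2\tau}{1-x\tau}\,d\sigma(x),\qquad \tau=\tanh\frac\theta2 .\tag{1}$$

*This remains true if one adds to $N$ independent variables, each of which takes finitely many values in an interval of length one.*

The main step is proved in Appendix A. Up to a constant and a limit, $N$ is distributed as a sum of independent variables that equal 1 with probability $p_k$ and 0 otherwise. One such variable contributes to $K'$ the term

$$\frac{p_ke^\theta}{1-p_k+p_ke^\theta}=p_k+p_k(1-p_k)\frac{2\tau}{1-x_k\tau},\qquad x_k=1-2p_k .$$

Summing over $k$ gives Eq. (1), with weight $p_k(1-p_k)/C_2$ at the point $x_k$.

For the second statement, let $X$ be a non-constant variable of the stated kind, $X'$ an independent copy, and $G(\theta)=\langle e^{\theta X}\rangle$. For $\theta=u+iv$ with $0<v<\pi$,

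$$\mathrm{Im}\,(G'\overline G)=\tfrac12\left\langle (X-X')\,e^{u(X+X')}\sin\big(v(X-X')\big)\right\rangle>0 .$$

Hence $K'=G'/G$ is holomorphic in the strip $|\mathrm{Im}\,\theta|<\pi$, and $\mathrm{Im}\,K'$ has the sign of $\mathrm{Im}\,\theta$. The variable $w=\tanh(\theta/4)$ maps the strip onto the unit disc. We set

$$W(w)=\frac{K'(\theta)-C_1}{4C_2}=w+\dots\tag{2}$$

Robertson's theorem [18] states that a function $w+\dots$ which is holomorphic in the disc, real on the real axis and satisfies $\mathrm{Im}\,W\,\mathrm{Im}\,w\ge0$ has the form

$$W(w)=\int\frac{w\,d\sigma(x)}{1-2xw+w^2},\tag{3}$$

with a probability measure $\sigma$ on $[-1,1]$. Since $\tau=2w/(1+w^2)$, this is Eq. (1). Finally, Eq. (1) is preserved under independent sums. ∎

The second statement covers free quarks. It also covers quarks in a fixed Polyakov loop background with $\ell,\ell^*\ge0$, since each mode then carries baryon number $0,\frac13,\frac23$ or $1$ with non-negative weights. In a mean-field Polyakov-quark-meson model, Eq. (1) can therefore fail only through the response of the mean fields to $\mu_B$.

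### 2.2 Sixth and eighth order cumulants

For a single two-valued variable, $x(\theta)=1-2K'(\theta)$ obeys $x'=-(1-x^2)/2$. Repeated differentiation of Eq. (1) therefore gives

$$R_{n,2}=\int P_n\,d\sigma,\qquad P_2=1,\qquad P_{n+1}=-\frac12\frac{d}{dx}\big[(1-x^2)P_n\big].\tag{4}$$

In particular,

$$P_3=x,\qquad P_4=\frac{3x^2-1}{2},\qquad P_6=\frac{15x^4-15x^2+2}{2},$$

$$P_8=\frac{315x^6-525x^4+231x^2-17}{4}.$$

In terms of $r=P_4(x)\in[-\frac12,1]$, the last two polynomials are

$$L_6(r)=\frac{10r^2-5r-2}{3}=\frac{10}{3}\Big(r-\frac14\Big)^2-\frac78,\qquad L_8(r)=\frac{70r^3-70r^2-7r+10}{3}.$$

We abbreviate $R=R_{4,2}$ and define the observable

$$\Delta=R_{6,2}-L_6(R).\tag{5}$$

**Theorem 2.** *Every source covered by Theorem 1 satisfies*

$$\frac{3R_{3,2}^2-1}{2}\le R\le1,\qquad \Delta\ge0,\qquad R_{6,2}\le1 .\tag{6}$$

*If $-\frac12<R<1$, it also satisfies*

$$7\Delta\left[2R-\frac32+\frac{3\Delta}{5(1+2R)}\right]\le R_{8,2}-L_8(R)\le7\Delta\left[2R-\frac{3\Delta}{10(1-R)}\right].\tag{7}$$

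*These bounds are optimal. For every $n$, the closure of the set of attainable vectors $(R_{3,2},\dots,R_{n,2})$ is the convex hull of the curve $(P_3(x),\dots,P_n(x))$, $-1\le x\le1$.*

To prove this, let $E$ denote the average over $\sigma$. The first pair of inequalities is $(Ex)^2\le Ex^2\le1$. Next, $Er=R$ and $L_6$ is quadratic. With $D=E(r-R)^2$ we obtain

$$\Delta=\tfrac{10}{3}D\ge0,\qquad 1-R_{6,2}=\tfrac53E\big[(1-r)(1+2r)\big]\ge0 .$$

With $S=E(r-R)^3$, expansion of $L_8$ around $R$ gives

$$R_{8,2}-L_8(R)=\tfrac{70}{3}\big[(3R-1)D+S\big].$$

The averages of $(r+\frac12)(r-R-c)^2$ and $(1-r)(r-R-c)^2$ are non-negative for every real $c$. Minimizing each over $c$ yields

$$\frac{D^2}{R+\frac12}-\Big(R+\frac12\Big)D\le S\le(1-R)D-\frac{D^2}{1-R}.$$

This proves Eq. (7). Equality holds for two-point distributions of $r$ with one point at an end of the interval.

Equation (4) places all attainable vectors in the convex hull. Conversely, take $M_k$ baryons, each accepted with probability $p_k$. The resulting $\sigma$ has weights proportional to $M_kp_k(1-p_k)$ at the points $1-2p_k$, and such measures are dense among all probability measures on $[-1,1]$. Adding equally many antibaryons removes the odd cumulants without changing the even ratios. The bounds on the even ratios are thus optimal also for $\mu_B=0$. ∎

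The theorem shows precisely when the sign of $C_6$ is informative. A reference source can have $R_{6,2}<0$ if and only if

$$\frac{5-\sqrt{105}}{20}<R<\frac{5+\sqrt{105}}{20}\simeq0.762 .$$

For example, a fixed number of baryons with acceptance $p(1-p)=1/12$ gives $R=1/2$ and $R_{6,2}=-2/3$. This reproduces the baryon number entries assigned in Table 1 of [1] to freeze-out at the crossover. On the other hand, no reference source can give $R_{6,2}<-7/8$.

## 3 Higher cumulants near the chiral transition

### 3.1 $O(4)$ scaling at $\mu_B=0$ and $\mu_B/T>0$

We now adopt the scaling hypothesis of [1]. Near the chiral transition,

$$\frac{p}{T^4}=-A\,h^{(2-\alpha)/\beta\delta}f_f(z)+\text{regular terms},\tag{8}$$

$$z=\frac{t}{h^{1/\beta\delta}},\qquad t=\frac1{t_0}\left(\frac{T-T_c}{T_c}+\kappa_B\hat\mu^2\right).$$

Here $h\propto m_q$, and $A$, $t_0$ and $\kappa_B$ are positive. We assume that corrections to scaling remain subleading after differentiation, and that $\chi_2^B$ has a positive value $\chi_{2,c}^B$ at the transition. The exponents are $\alpha\simeq-0.213$ and $\beta\delta\simeq1.833$.

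The Monte Carlo parametrization of Engels and Karsch ([19], Eqs. (45) and (75)–(77)) gives

$$f_f'''(z)\simeq0.054+0.165z+0.187z^2-0.112z^3,\qquad0\le z\le1.95 .$$

This is positive on the whole interval, which contains both $T_c$ at $z=0$ and the peak of the chiral susceptibility at $z_p\simeq1.33$.

At $\mu_B=0$ the singular part of $\chi_{2n}^B$ is

$$-A\,\frac{(2n)!}{n!}\Big(\frac{\kappa_B}{t_0}\Big)^nh^{(2-\alpha-n)/\beta\delta}f_f^{(n)}(z).$$

Because $\alpha<0$, it vanishes for $n=1,2$ as $h\to0$ at fixed $z$. Thus $L_6(R)$ stays finite, and

$$\Delta=-\frac{120A}{\chi^B_{2,c}}\Big(\frac{\kappa_B}{t_0}\Big)^3f_f'''(z)\,h^{-(1+\alpha)/\beta\delta}\,[1+o(1)]\;\longrightarrow\;-\infty\tag{9}$$

uniformly for $0\le z\le1.95$. The exponent is $(1+\alpha)/\beta\delta\simeq0.43$; the value 0.66 quoted for this combination in [1] does not follow from the exponents used there.

For sufficiently small quark masses, no reference source can therefore reproduce the fluctuations at the crossover. On the hadronic side, where $f_f'''<0$, it is the bound $R_{6,2}\le1$ that fails. The side on which the allowed region is left thus still carries information on the temperature.

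At fixed $\hat\mu>0$ on the $O(4)$ line, the same argument gives

$$R_{3,2}=-\frac{A}{\chi^B_{2,c}}\Big(\frac{2\kappa_B\hat\mu}{t_0}\Big)^3f_f'''(z)\,h^{-(1+\alpha)/\beta\delta}\,[1+o(1)].$$

Since Eq. (6) implies $|R_{3,2}|\le1$, the violation then occurs already at third order.

### 3.2 Lee-Yang singularities at non-zero quark mass

A further statement requires neither scaling nor a small quark mass. For any $K$ analytic near $\theta=0$, expand Eq. (2) as $W=\sum_nW_nw^n$. Each $W_n$ is a fixed linear combination of the ratios up to order $n+1$, for instance $W_2=2R_{3,2}$ and $W_3=(1+8R_{4,2})/3$.

The kernel in Eq. (3) generates the Chebyshev polynomials $U_{n-1}(x)$, which are bounded by $n$ on $[-1,1]$. Reference sources therefore obey the classical coefficient bound [18]

$$|W_n|\le n\qquad\text{for all }n.\tag{10}$$

Suppose instead that $K'$ cannot be continued holomorphically to the whole strip $|\mathrm{Im}\,\theta|<\pi$. Then the series for $W$ has a radius of convergence $\rho<1$, so that

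$$\limsup_{n\to\infty}|W_n|^{1/n}=1/\rho>1 .$$

Equation (10) then fails for infinitely many $n$. The strip corresponds to the fugacity plane cut along its negative axis. Hence any Lee-Yang zero or edge singularity in this cut plane excludes all reference sources at a finite order.

For orientation, one may estimate when the chiral edge singularity lies in the strip. It is located at $z_c=1.69(3)\,e^{i\pi/2\beta\delta}$ [20]. At the pseudo-critical temperature $T_{pc}$, Eq. (8) places it at $\theta_c^2=Y(z_c/z_p-1)$, where $Y=(T_{pc}-T_c)/(\kappa_BT_c)$. The condition $|\mathrm{Im}\,\theta_c|<\pi$ becomes $Y\lesssim17$.

The values $T_{pc}=156.5$ MeV, $\kappa_B=0.012(4)$ [2] and $T_c\simeq132$ MeV [21] give a central value $Y\simeq15$. This estimate uses Eq. (8) at large $|\hat\mu|$ and does not settle the physical case.

## 4 Freeze-out in a finite, fluctuating system

### 4.1 Baryon number conservation

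We first ask whether conservation can erase the signal of Eq. (9). Consider a fraction $\epsilon$ of a large neutral system with an arbitrary equation of state, and set $q=\epsilon(1-\epsilon)$. The ratios in the subvolume are [22]

$$R^{(\epsilon)}_{4,2}=(1-3q)R,\qquad R^{(\epsilon)}_{6,2}=(1-5q+5q^2)R_{6,2}-10q(1-4q)R^2 .$$

Inserting these into Eq. (5), we find

$$\Delta^{(\epsilon)}=(1-5q+5q^2)\,\Delta+\frac{5q}{3}\Big[2(1-R)(1+2R)+q\,(16R^2-5R-2)\Big].\tag{11}$$

The coefficient of $\Delta$ is at least $1/16$. The square bracket is linear in $q$. For $-\frac12\le R\le1$ it is non-negative at $q=0$ and equals $\frac34(2+R)>0$ at $q=\frac14$, so it is non-negative throughout.

Conservation therefore cannot create a negative $\Delta$ from an equation of state that satisfies Eq. (6). It can hide a weak violation, but the divergence in Eq. (9) survives for every $0<\epsilon<1$. The thermodynamic limit is taken here before the chiral limit.

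### 4.2 Volume fluctuations

Let $v_n$ be the cumulants of $V/\langle V\rangle$. For an extensive generating function at $\mu_B=0$, the measured ratios are [23]

$$\tilde R_{4,2}=R+3v_2C_2,\qquad\tilde R_{6,2}=R_{6,2}+15v_2C_2R+15v_3C_2^2 .$$

The terms linear in $v_2$ cancel in the combination

$$\tilde R_{6,2}-\frac{5\tilde R_{4,2}^2-3}{2}=\Delta+\frac56(1-R)^2+\frac{15}{2}\,(2v_3-3v_2^2)\,C_2^2 .\tag{12}$$

Uncorrected data from a reference source thus obey

$$\tilde R_{6,2}\ge\tfrac12\big(5\tilde R_{4,2}^2-3\big)\qquad\text{whenever }2v_3\ge3v_2^2 .$$

The condition holds for a gamma distributed volume of any width, since then $v_3=2v_2^2$. For other distributions only the single number $2v_3-3v_2^2$ is needed.

### 4.3 Electric charge and strangeness

Theorem 1 concerns one conserved charge. At vanishing chemical potentials the sixth order bound extends to any number of charges, provided that the acceptance is moderate.

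Consider a charge symmetric Boltzmann gas whose total charges are fixed to zero. Particle class $i$ has mean multiplicity $n_i$ and charge vector $\mathbf q_i$, and contributes $w_i\in\{0,\pm1\}$ to $N$. For local conservation, the charges of different cells count as separate components of $\mathbf q_i$.

Let $\Pi$ be the orthogonal projection onto linear combinations of the charges, with respect to the scalar product $\sum_in_i\varphi_i\psi_i$. Then $a=\Pi w$ is the linear regression of $w$ on the charges.

**Theorem 3.** *Suppose that*

- *$\sum_{w_i\ne0}n_i\varphi_i^2\le\frac17\sum_in_i\varphi_i^2$ for every linear combination $\varphi$ of the charges;*
- *$0\le w_ia_i\le1$ for observed classes, and $a_i^2\le\frac15$ for unobserved ones.*

*Then $\Delta\ge0$ in the thermodynamic limit.*

The proof is given in Appendix B. For global conservation, the first condition holds if no species is observed with probability above $1/7$. Both conditions involve only mean multiplicities.

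## 5 Discussion and Conclusions

We have found the exact range of cumulant ratios that the standard non-critical mechanisms can generate. It gives the following replacement for the sign criterion of [1].

> *At any beam energy, a result $C_6/C_2<\frac{10}{3}\left(C_4/C_2-\frac14\right)^2-\frac78$ excludes every reference source, whatever its volume, acceptance, repulsion or range of baryon number conservation. No higher threshold depending only on $C_4/C_2$ has this property. Under $O(4)$ scaling, the net baryon number fluctuations at $\mu_B=0$ fall below this threshold at the chiral crossover for sufficiently small quark masses.*

Table 1 lists the threshold. Close to it, Eq. (7) confines the eighth order ratio to a narrow interval around $L_8(R)$, which provides a second test.

| $R_{4,2}$ | 1 | 0.9 | 0.8 | 0.7 | 0.6 | 0.5 | 0.25 |
|---|---|---|---|---|---|---|---|
| smallest allowed $R_{6,2}$ | 1 | 0.53 | 0.13 | −0.20 | −0.47 | −0.67 | −0.875 |
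| $R_{8,2}$ required at this value | 1 | −0.66 | −1.52 | −1.73 | −1.43 | −0.75 | 1.66 |

*Table 1: The lower boundary of the region accessible to reference sources.*

The table also shows that the sign test can miss a signal. For $R_{4,2}=0.9$, a positive value $R_{6,2}=0.4$ already excludes all reference sources.

We have not shown that $\Delta<0$ at physical quark masses. The lattice value $R_{6,2}\approx-0.27$ at $T_{pc}$ quoted in [6] would violate the bound if $R_{4,2}\gtrsim0.68$, which is roughly the size found on the lattice [2]. A decision requires $\Delta$ and Eq. (7) to be evaluated with correlated errors, for which the ensembles of [2,3] could be used.

Two further limitations should be noted. First, the bounds hold directly for net protons, but the critical signal was derived for the net baryon number, so its size in net proton data remains model dependent. Second, a violation does not by itself identify the universality class. Attractive forces, light nuclei, energy-momentum conservation and non-binomial detector response lie outside our class and must be assessed separately.

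## Appendix

### A. Zeros of the generating function

We describe a source of finite support by the polynomial

$$F(x,y)=\Big\langle\prod_ix_i^{N_i}\prod_jy_j^{\bar N_j}\Big\rangle .$$

We call $F$ *stable* if it does not vanish when all $\mathrm{Im}\,x_i>0$ and all $\mathrm{Im}\,y_j<0$. By Hurwitz's theorem, a non-zero limit of stable polynomials of bounded degree is stable. In particular, variables may be set to real values, provided the result is not identically zero.

Let $\mathcal S$ be the closure, in total variation, of the sources with stable $F$. Steps 1–5 are products, Markov transitions or bounded reweightings, and are therefore continuous in total variation. It suffices to show that the elementary sources lie in $\mathcal S$, and that each step maps a stable polynomial into $\mathcal S$.

**Elementary sources.** The factors $1-p+px$, $1-p+py$ and $1-p+pxy$ are stable, the last because $xy\notin(-\infty,0]$. Their powers and the Poisson limits of these powers give (a) and (c).

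For (b), place non-overlapping rods of $k$ sites on $L$ sites. There are $\binom{L-(k-1)n}{n}$ configurations of $n$ rods. These are the independent sets of the graph in which two rod positions are adjacent if the rods overlap. Among any three neighbours of a position, two lie on the same side and are adjacent, so the graph is claw-free.

The independence polynomial of a claw-free graph has only real zeros [24]. Take activity $\phi b/k$ and $L=\lfloor kV/b\rfloor$, and let $k\to\infty$. The weights converge to those of (b).

**Steps 1 and 4.** Products of stable polynomials are stable. Step 4 is the substitution $x_i\to p_{i0}+\sum_kp_{ik}x_k$ with non-negative coefficients, and similarly for $y_j$. It either preserves the half-plane or sets the variable to 1.

**Steps 2 and 3.** Let $d_j$ be the degree of $F$ in $y_j$, and define

$$f(x,\eta)=F(x,1/\eta)\prod_j\eta_j^{d_j}.$$

This polynomial has non-negative coefficients and does not vanish when all its variables lie in the upper half-plane. By Theorem 4.5 of [15], the homogenization of such a polynomial,

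$$f_H(x,\eta,s)=s^{\deg f}f(x/s,\eta/s),$$

has the same property. A term with net baryon number $B$ appears in $f_H$ with the power $s^k$, where $k=\text{const}-B$.

Step 2 amounts to applying $\partial_s^k$ and setting $s=0$. It preserves stability by the Gauss-Lucas and Hurwitz theorems.

For step 3 we use an argument that goes back to Laguerre. If a polynomial $P(s)$ has no zeros in the upper half-plane, then $\mathrm{Im}(P'/P)\le0$ there. For $c>0$ it follows that

$$P+\frac{s}{c}P'=\frac{sP}{c}\Big(\frac cs+\frac{P'}{P}\Big)\ne0\qquad(\mathrm{Im}\,s>0).$$

Multiplying the coefficient of $s^k$ by $1+k/c$ therefore preserves stability, and so does a positive rescaling of $s$. For $g>0$ and $c=\sqrt{M/2g}$,

$$\big[(1+k/c)\,e^{-k/c}\big]^M\longrightarrow e^{-gk^2}\qquad(M\to\infty).$$

One more rescaling supplies the term of the exponent that is linear in $k$. Setting $s=1$ completes step 3.

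**Step 5.** By symmetry take $B\ge0$. By step 2, the approximating polynomials may be chosen with this fixed $B$. Then $F=x^BQ(xy)$, and stability means that all zeros of $Q$ lie in $(-\infty,0]$.

Annihilation is generated by $\mathcal D-\Lambda$, where

$$\mathcal DQ=sQ''+(B+1)Q',\qquad\Lambda s^n=n(n+B)s^n .$$

The operator $e^{-\varepsilon\Lambda}$ preserves stability by the argument just given. For non-constant $Q$ and $\mathrm{Im}\,s>0$, the ratio $Q'/Q$ has its argument in $(-\pi,0)$. The zeros $s_k'$ of $Q'$ are non-positive, so

$$\frac{\mathcal DQ}{Q'}=B+1+\sum_k\frac{s}{s-s_k'}$$

has its argument in $[0,\pi)$. The product $\mathcal DQ/Q$ is thus never a negative number, and $(1+\varepsilon\mathcal D)Q$ has no zeros in the upper half-plane. Its coefficients are non-negative, so its zeros lie in $(-\infty,0]$.

The Lie product formula on polynomials of bounded degree now shows that annihilation preserves stability. Pair creation multiplies $Q$ by $e^{\gamma t(s-1)}$, a limit of stable factors. Its generator is bounded on $\ell^1$, so the Trotter formula applies to the two processes acting together.

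**The observable.** Set the variables of unselected bins to 1, and put $x_i=\zeta$ and $y_j=1/\zeta$ in the others. For stable $F$, the Laurent polynomial $\langle\zeta^N\rangle$ has no zeros with $\mathrm{Im}\,\zeta>0$. Its coefficients are non-negative, so

$$\langle\zeta^N\rangle=\zeta^m\prod_k(1-p_k+p_k\zeta),\qquad0<p_k<1 .$$

This is the decomposition used in Section 2.1.

It remains to pass to a limit in $\mathcal S$. The variances of the approximating variables are bounded, since otherwise the central limit theorem would contradict convergence in distribution. The means are then bounded as well. For real $\theta$, each approximant obeys

$$K(\theta)-C_1\theta\le C_2\big(e^{|\theta|}-1-|\theta|\big).$$

The exponential moments are therefore uniformly bounded, and the generating functions and all cumulants converge. A subsequence of the measures $\sigma$ converges weakly on $[-1,1]$, which gives Eq. (1) for the limit. ∎

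### B. Several conserved charges

To leading order in the volume, the charge constraints are imposed at a saddle point [25]. With charge symmetry this gives

$$K(\theta)=\min_{\boldsymbol\lambda}\sum_in_i\big[\cosh(\theta w_i-\boldsymbol\lambda\cdot\mathbf q_i)-1\big].$$

Since $\cosh$ is even, we may reverse the signs of $(w_i,\mathbf q_i)$ where necessary and assume $w_i\in\{0,1\}$. Below, all sums carry the weights $n_i$. The subscripts $O$ and $U$ denote observed and unobserved classes.

Put $u=w-a$, which is orthogonal to the charges. The argument of the hyperbolic cosine is $\theta u+\theta^3\varphi+O(\theta^5)$, where $\varphi$ is a combination of charges. The coefficient of $\theta^6$ is

$$\sum\Big(\frac{u^6}{720}+\frac{u^3\varphi}{6}+\frac{\varphi^2}{2}\Big),$$

which is minimal at $\varphi=-\Pi u^3/6$. Hence

$$C_2=\sum u^2,\qquad C_4=\sum u^4,\qquad C_6=\sum u^6-10\,\|\Pi u^3\|^2 .$$

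Orthogonality of $a$ and $u$ gives

$$C_2=\sum_Ou,\qquad\sum_Ua^2=\sum_Oau,\qquad\sum a^2=\sum_Oa .$$

Write $u^3=w+g$. Then $g=-a(3-3a+a^2)$ on $O$, $g=-a^3$ on $U$, and $\Pi u^3=a+\Pi g$. Expanding the powers, we obtain

$$C_6-5C_4+4C_2=\sum_O\big(45a^2-60a^3+30a^4-6a^5+a^6\big)+\sum_U\big(15a^4+a^6\big)-10\,\|\Pi g\|^2 .\tag{13}$$

By Eq. (5),

$$C_2\Delta=C_6-5C_4+4C_2-\frac{10}{3}\frac{(C_2-C_4)^2}{C_2}.\tag{14}$$

We now bound the two negative terms. First,

$$C_2-C_4=\sum_Ou|g|-\sum_Ua^4 .$$

On $O$ we have $0\le u\le1$ and $|g|=1-u^3\ge a$. Therefore $\sum_Ua^4\le\sum_Ua^2=\sum_Oau\le\sum_Ou|g|$, so that $0\le C_2-C_4\le\sum_Ou|g|$. The Cauchy-Schwarz inequality then gives

$$\frac{(C_2-C_4)^2}{C_2}\le\sum_O(1-a)\,g^2 .$$

Second, the acceptance condition says that $\Pi$, restricted to functions supported on $O$, has norm at most $1/\sqrt7$. Consequently,

$$\|\Pi g\|^2\le\Big(\frac{\|g_O\|}{\sqrt7}+\|g_U\|\Big)^2\le\frac16\sum_Og^2+7\sum_Ua^6 .$$

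Inserting both estimates into Eqs. (13) and (14) yields

$$C_2\Delta\ge\sum_Oa^3\Big[(60-105a+50a^2)+24a^2(1-a)+\tfrac{10}{3}a^4\Big]+\sum_Ua^4\,(15-69a^2).$$

The quadratic $60-105a+50a^2$ has negative discriminant, so the first sum is non-negative for $0\le a\le1$. The second is non-negative for $a^2\le1/5$. ∎
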